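\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\qad}{q_{\mathrm{ad}}}
\newcommand{\qna}{q_{\mathrm{na}}}
\newcommand{\ext}{\textnormal{\texttt{extend}}}
\newcommand{\walk}{\textnormal{\texttt{cycle-walk}}}

\title{A Nearly Quadratic Speedup for Testing $C_k$-Freeness\\ in Dense Graphs via Low-Codegree Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $H$-freeness testing problem, an algorithm queries the adjacency matrix of a graph and must decide whether the graph is $H$-free or $\eps$-far from being so. For non-bipartite $H$, the standard testers inspect random vertex samples, and their cost is governed by the function $\delta=\delta_H(\eps)$ of the graph removal lemma. By a theorem of Goldreich and Trevisan, adaptive queries can reduce the cost at most to its square root. This leaves open how much adaptivity really helps for subgraph-freeness.

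\medskip

We show that almost the whole square root can be saved. For every odd $k\ge5$, we give a one-sided adaptive tester for $C_k$-freeness with $\delta^{-1/(k-2)-o(1)}$ queries, and we show that the one-sided non-adaptive complexity is $\delta^{-2/k+o(1)}$. These bounds hold as $\eps\to0$ outside a set of finite logarithmic measure, whatever the growth rate of $1/\delta$ may be. On $n$-vertex graphs with a suitable $\eps=n^{-o(1)}$, our tester makes $n^{1+o(1)}$ queries. There, even with two-sided error, non-adaptive testers need $\Omega(n^{2-4/k})$ queries and adaptive testers need $n^{1-1/(k-1)-o(1)}$.
\end{abstract}

\section{Introduction}

Testing whether a graph contains a fixed subgraph $H$ is a basic problem in the dense graph model of Goldreich, Goldwasser and Ron~\cite{GGR}. The removal lemma~\cite{RS,Fox} says that a graph that is far from $H$-free has many copies of $H$, so a random sample of vertices contains one. Most work on the problem concerns the size of this sample (see~\cite{Alon02,GS}). The usual justification is the theorem of Goldreich and Trevisan~\cite{GT}: any tester with $q$ queries can be replaced by one that queries all pairs among $O(q)$ random vertices. We ask whether this quadratic loss really occurs for subgraph-freeness.

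Formally, an $n$-vertex graph $G$ is \emph{$\eps$-far} from $H$-free if a copy of $H$ remains after deleting any set of at most $\eps n^2$ edges. A \emph{tester} knows $n$ and $\eps$ and may query whether a pair of vertices is an edge. It must accept $H$-free graphs and reject $\eps$-far graphs, each with probability at least $2/3$. It is
\begin{itemize}[itemsep=0pt]
\item \textbf{one-sided} if it always accepts $H$-free graphs;
\item \textbf{non-adaptive} if it chooses all queries before seeing any answer.
\end{itemize}
The case of interest is non-bipartite $H$. For bipartite $H$, an $H$-free graph has $n^{2-\Omega(1)}$ edges, so $O(1/\eps)$ random pairs give a two-sided tester whenever $\eps\ge n^{-o(1)}$.

\subsection{Our Contributions}

Fix an odd integer $k\ge5$. A \emph{cycle} of $G$ is an ordered $k$-tuple of distinct vertices in which cyclically consecutive entries are adjacent. For $0<\eps<1/4$, let
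\[
\delta_k(\eps):=\inf\Big\{\frac{\text{number of cycles of }G}{|V(G)|^k}\;:\;G\text{ is $\eps$-far from $C_k$-free}\Big\}.
\]
This is the optimal function in the removal lemma for $C_k$, and in particular it is positive. Let $\qad(\eps)$ and $\qna(\eps)$ be the least numbers of queries that suffice, for all $n$, for one-sided adaptive and one-sided non-adaptive testers of $C_k$-freeness.

\begin{mdframed}
\begin{theorem}\label{thm:main}
There is a set $\mathcal E\subset(0,1/4)$ with $\int_{\mathcal E}d\eps/\eps<\infty$ such that, as $\eps\to0$ outside $\mathcal E$, with $\delta=\delta_k(\eps)$,
\[
\qna(\eps)=\delta^{-2/k+o(1)}\qquad\text{and}\qquad
\Omega(\delta^{-1/k})\le\qad(\eps)\le\delta^{-1/(k-2)-o(1)}.
\]
In particular, $\qna(\eps)\ge\qad(\eps)^{2-4/k-o(1)}$.
\end{theorem}
\end{mdframed}

For example, the exponent for $C_5$ drops from $2/5$ to $1/3$, and for $C_9$ from $2/9$ to $1/7$. The set $\mathcal E$ is needed only because $\delta_k$ might jump. Theorem~\ref{thm:alg} gives testers for every $\eps$, in terms of $\delta_k$ at a slightly smaller argument.

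Our second result does not refer to $\delta_k$, and its lower bounds allow two-sided error.

\begin{mdframed}
\begin{theorem}\label{thm:n}
For every $\sigma>0$ there is $A=A(k,\sigma)$ such that $C_k$-freeness has a one-sided adaptive tester with $O(\eps^{-A}n^{1+\sigma})$ queries. Moreover, there is $B=B(k)$ such that for $n^{-o(1)}\le\eps\le2^{-B\sqrt{\log n}}$, with either one-sided or two-sided error:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the non-adaptive query complexity is $n^{2-4/k+o(1)}$;
\item the adaptive query complexity is between $n^{1-1/(k-1)-o(1)}$ and $n^{1+o(1)}$.
\end{enumerate}
\end{theorem}
\end{mdframed}

\paragraph{Adaptivity Gaps in Dense Graphs.}
Goldreich and Ron~\cite{GR}, following Gonen and Ron~\cite{GoR}, asked how close to quadratic the gap between adaptive and non-adaptive testers can be. They obtained exponent $3/2$ for a natural property, and exponents approaching $2$ for promise problems. Hurwitz~\cite{Hur} obtained exponents approaching $2$ for properties whose definition depends on $\eps$. Goldreich and Wigderson~\cite{GW} proved a nearly quadratic gap, with complexities depending on $n$, for properties built by encoding strings as graphs.

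Theorem~\ref{thm:n} settles the question for properties defined by one forbidden subgraph: the exponent $2$ in the Goldreich--Trevisan theorem cannot be replaced by a smaller constant, even for this class. To our knowledge, no tester for $C_k$-freeness with $k$ odd was previously shown to be polynomially better than all non-adaptive ones.

\paragraph{Optimality of Our Bounds.}
Both theorems determine the non-adaptive exponent exactly. They determine the adaptive exponent only up to a factor $1+O(1/k)$. In the setting of Theorem~\ref{thm:n}, the exponent of the gap lies between $2-4/k$ and $2-2/k$, and we do not determine its exact value. Our algorithm gives no improvement for triangles, whose complexity is among the open problems in~\cite{Gol}.

\subsection{Main Ideas in Our Algorithm}

Consider a graph with $k$ cyclically arranged layers of $N$ vertices and $\eps N^2$ edges, each edge lying in exactly one cycle. If $x,z,y$ are consecutive on a cycle, then $z$ is the only common neighbor of $x$ and $y$ in its layer. Three consecutive layers contain at most $N^2$ paths $xzy$ with this property, one for each pair of endpoints. So a typical edge $xz$ has only $O(1/\eps)$ such continuations $y$. They can be found with $N\cdot\mathrm{poly}(\eps^{-1}\log N)$ queries, because a pair with many common neighbors is eliminated by a small sample. Starting at a random edge and following these continuations, we trace a cycle with probability $\eps^{O(k)}$.

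For general graphs we first need a structural fact. If the cycles have density $t$ and are spread evenly over the edges, then two vertices of a typical cycle confine the others as if each ranged over a $t^{1/(k-2)}$ fraction of its layer. This follows from a cyclic chain of entropy inequalities. It implies that a sample of $N\approx\delta^{-1/(k-2)}$ vertices per layer still has almost quadratically many edge-disjoint cycles.

The main obstacle is that a very small set of edges can give many extra common neighbors to all the relevant pairs, and so hide them from the codegree test. We therefore alternate between removing pairs of high codegree and removing edges that serve too many of the remaining pairs. This process has to be simulated locally, and a direct simulation multiplies its cost at every level. We avoid the blowup by letting the test for pairs ignore the last two rounds of edge removal.

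If the walk still fails, then the cleaned graph supplies a much larger, evenly spread family of cycles. The density of cycles is at most $1$, so this can happen only a bounded number of times.

\subsection{Further Related Work}

Walking around a cycle adaptively is also the source of the gaps in~\cite{GR,Hur}. There, a restriction on the input makes it behave like a blow-up of a bounded-degree graph. Here the input is arbitrary, and the sparse structure on which to walk has to be found. Extending an edge through its low-degree endpoint is a standard idea in subgraph listing and counting~\cite{CN,ELRS}; we use codegrees in a similar role.

Entropy inequalities have long been used to count subgraphs (see, e.g.,~\cite{FK}). Local simulation of global processes goes back to~\cite{PR,NO}, and a peeling process is simulated by nested sampling tests in~\cite{KMNT}. We also use color coding~\cite{AYZ}. Our lower bounds use the constructions of~\cite{Beh,RS,Alon02}, together with the standard technique of doubling vertices to handle two-sided error (see~\cite{AKKR,Fei}).

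\section{Preliminaries}

\paragraph{Notation.}
Logarithms are in base $2$, and indices in $[k]=\{1,\dots,k\}$ are read modulo $k$. Constants may depend on $k$, and on $\sigma$ where it appears.

A \emph{layered graph of width $n$} has disjoint layers $V_1,\dots,V_k$ of size $n$, with edges only between $V_i$ and $V_{i+1}$ for $i\in[k]$. Its \emph{cycles} are the tuples $a\in V_1\times\dots\times V_k$ such that every $a_ia_{i+1}$ is an edge. From now on, $H$ denotes a layered graph.

\begin{definition}[Robustness]
Let $0<\alpha\le1/2$ and $t>0$. An $n$-vertex graph, or a layered graph of width $n$, is \emph{$(\alpha,t)$-robust} if at least $tn^k$ cycles remain after deleting any set of at most $\alpha n^2$ edges. This forces $t\le1$. We write
\[
\Lambda(\alpha,t):=2\log(2/t)/\alpha\ge4 .
\]
\end{definition}

We use the following facts. Proofs of the first two are in Appendix~\ref{app}.

\begin{proposition}\label{prop:chernoff}
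Let $Y$ be binomial with mean $m$, and let $\ell>0$. With probability at least $1-2e^{-\ell/2}$, both $Y\le2m+\ell$ and $m\le2Y+\ell$ hold.
\end{proposition}

\begin{proposition}[cf.~\cite{Alon81}]\label{prop:count}
A graph with $Q$ edges has at most $(2Q)^{k/2}$ cycles.
\end{proposition}

\begin{proposition}[\cite{Beh,Alon02}]\label{prop:behrend}
For every $m$ there is a subset of $[m]$ of size at least $m2^{-O(\sqrt{\log m})}$ in which $b_1+\dots+b_{k-1}=(k-1)b_k$ implies $b_1=\dots=b_k$. Also, $\log(1/\delta_k(\eps))/\log(1/\eps)\to\infty$ as $\eps\to0$.
\end{proposition}

\section{A Structure Lemma for Robust Graphs}

\subsection{The Structure Lemma}

\begin{lemma}\label{lem:structure}
There is a constant $C\ge1$ with the following property. Let $H$ be an $(\alpha,t)$-robust layered graph of width $n$, and let $\Lambda\ge\Lambda(\alpha,t)$. Then $H$ has a spanning subgraph $H'$ with $T\ge tn^k$ cycles such that:
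\begin{enumerate}[label=(\roman*)]
\item Every edge lies in at most $\Lambda T/n^2$ cycles of $H'$.
\item Let $D:=(T/n^2)^{1/(k-2)}$, and let $T_S(a)$ be the number of cycles of $H'$ that agree with $a$ on the coordinates in $S$. At least $T/2$ cycles $a$ of $H'$ are \emph{typical}, meaning that
\[
T_S(a)\le\Lambda^CD^{k-|S|}\qquad\text{for all $S\subseteq[k]$ with $|S|\ge2$.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
While some edge lies in more than a $\Lambda/n^2$ fraction of the current cycles, delete it. If $\alpha n^2<1$, then $\Lambda>n^2$ and nothing is deleted. Otherwise, $\lfloor\alpha n^2\rfloor\ge\alpha n^2/2$ deletions would leave at most $n^ke^{-\Lambda\alpha/2}<tn^k$ cycles, contradicting robustness. So the process stops earlier, at a graph $H'$ that has $T\ge tn^k$ cycles and satisfies (i).

For (ii), let $a$ be a uniformly random cycle of $H'$, let $\mu_S$ be the distribution of $a_S$, and define the random variable
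\[
h(S):=-\log\mu_S(a_S)=\log\big(T/T_S(a)\big).
\]
For $S,S'\subseteq[k]$, the function $\mu_S\mu_{S'}/\mu_{S\cap S'}$, taken to be zero where the denominator vanishes, is a probability distribution on the coordinates in $S\cup S'$. Its ratio to $\mu_{S\cup S'}$, evaluated at $a$, therefore has expectation at most $1$. Similarly, $\E[1/\mu_{\{j\}}(a_j)]\le n$. Put $K:=2(4^k+k)$. By Markov's inequality and a union bound, at least half of the cycles satisfy
\begin{equation}\label{eq:submod}
h(S\cup S')+h(S\cap S')\le h(S)+h(S')+\log K,\qquad h(\{j\})\le\log n+\log K
\end{equation}
for all $S,S'$ and $j$. We show that every such cycle $a$ is typical.

Write $x\lesssim y$ for $x\le y+O(\log\Lambda)$, and $x\approx y$ if both directions hold. Let $h(j\mid S):=h(S\cup\{j\})-h(S)$. By~\eqref{eq:submod},
\begin{equation}\label{eq:mono}
h(j\mid S')\lesssim h(j\mid S)\qquad\text{whenever $S\subseteq S'$ and $j\notin S'$.}
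\end{equation}
Also by~\eqref{eq:submod}, $h(S)\lesssim2\log n$ whenever $|S|=2$. Together with (i), this gives $h(\{j-1,j\})\approx2\log n$.

Let $d_j$ be the logarithm of the number of common neighbors of $a_{j-1}$ and $a_{j+1}$ in layer $j$ of $H'$. Any of them can replace $a_j$, so
\[
d_j=h(j\mid[k]\setminus\{j\})=h(j\mid\{j-1,j+1\}).
\]
Consequently,
\[
d_{j+1}\lesssim h(j+1\mid\{j-1,j\})=d_j+h(\{j-1,j+1\})-h(\{j-1,j\})\lesssim d_j .
\]
Going around the cycle, all the quantities in this chain are $\approx d_1$. By~\eqref{eq:mono}, it follows that
\begin{equation}\label{eq:step}
h(j\mid S)\approx d_1\qquad\text{whenever $j-2,j-1\in S$ and $j\notin S$.}
\end{equation}
Adding $3,\dots,k$ to $\{1,2\}$ in order gives $\log T=h([k])\approx2\log n+(k-2)d_1$. Hence $d_1\approx\log D$.

Let $I$ be a cyclic interval with $|I|\le k-2$. Adding its elements in order to $[k]\setminus I$ and using~\eqref{eq:step} gives $\log T_{[k]\setminus I}(a)\approx|I|\log D$. Finally, let $|S|\ge2$. The maximal cyclic intervals $I$ of $[k]\setminus S$ can be filled in independently of one another, so $T_S(a)=\prod_IT_{[k]\setminus I}(a)\le\Lambda^{O(1)}D^{k-|S|}$.
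\end{proof}

\subsection{Samples of Robust Graphs}

Let $H[M]$ be the layered graph of width $M$ obtained by drawing $M$ independent uniform vertices from each layer of $H$. Repeated draws count as different vertices, and adjacency is inherited from $H$.

\begin{lemma}\label{lem:sample}
Let $H$ be an $(\alpha,t)$-robust layered graph. Put $\Lambda:=\Lambda(\alpha,t)$ and $\gamma:=2^{-k-4}\Lambda^{-C}$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $M\ge t^{-1/k}$, then $H[M]$ has a cycle with probability at least $\gamma$.
\item If $M\ge t^{-1/(k-2)}$, then $H[M]$ has at least $\gamma M^2$ edge-disjoint cycles with probability at least $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:structure}. Put $\tau:=T/n^k\ge t$ and $\theta:=D/n=\tau^{1/(k-2)}$. Call $u\in[M]^k$ a \emph{hit} if the sampled vertices indexed by $u$ form a typical cycle. Each $u$ is a hit with probability at least $\tau/2$.

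Suppose $u'$ agrees with $u$ exactly on $S$. Given that $u$ is a hit with cycle $a$, the probability that $u'$ is a hit is at most $T_S(a)/n^{k-|S|}$. This is at most $\Lambda\tau$ if $|S|\le1$, and at most $\Lambda^C\theta^{k-|S|}$ if $|S|\ge2$. There are at most $M^{k-|S|}$ such tuples $u'$.

(i) Here $M^k\tau\ge1$, so $(M\theta)^j\le\max\{1,M^{k-2}\tau\}\le M^k\tau$ for $0\le j\le k-2$. The number $Y$ of hits therefore satisfies
\[
\E[Y^2]\le\E[Y]\cdot2^k\Lambda^CM^k\tau\le2^{k+1}\Lambda^C\,\E[Y]^2 .
\]
By the Cauchy--Schwarz inequality, $\Pr(Y>0)\ge\gamma$.

(ii) Here $M\theta\ge1$. Say that two distinct tuples \emph{conflict} if they agree in at least two coordinates. Given that $u$ is a hit, the expected number of hits that conflict with it is at most $\Delta:=2^k\Lambda^CM^{k-2}\tau$, and $\Delta\ge1$. Mark each hit independently with probability $1/(2\Delta)$, and keep the marked hits that conflict with no marked hit. The expected number kept is at least $M^k\tau/(8\Delta)=2\gamma M^2$. The kept cycles are edge-disjoint, so there are never more than $M^2$ of them. Hence there are at least $\gamma M^2$ with probability at least $\gamma$.
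\end{proof}

\section{An Adaptive Algorithm for Finding Cycles}

We first construct the subroutine that lists the plausible continuations of an edge. We then analyze the walk that uses it, and finally assemble the testers.

\subsection{A Local Procedure for Extending an Edge}

Let $X,Z,Y$ be three consecutive layers of a layered graph of width $N\ge2$. A \emph{wedge} is a triple $(x,z,y)\in X\times Z\times Y$ such that $xz$ and $zy$ are edges.

\begin{lemma}\label{lem:extend}
Let $c\ge1$ and $0<\beta<1$. There are a number $\kappa$ with $1\le\kappa=O(\beta^{-1}\log^{24}N)$ and a randomized procedure $\ext$, whose coins determine a set of \emph{discarded} edges and a set of \emph{light} pairs in $X\times Y$. With probability at least $1-1/(2k)$, all of the following hold.
\begin{enumerate}[label=(\alph*)]
\item At most $\beta N^2$ edges are discarded.
\item For every edge $xz$ with $x\in X$ and $z\in Z$, the call $\ext(x,z)$ makes at most $\kappa N$ queries and returns at most $\kappa c$ neighbors of $z$ in $Y$. The list contains every $y$ such that $(x,y)$ is light and $(x,z,y)$ is a wedge with no discarded edge.
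\item Every pair $(x,y)$ that is not light has a set $Z(x,y)\subseteq Z$ of at least $c$ common neighbors, with the following property. If each such pair spreads one unit of weight evenly over the wedges $(x,z,y)$ with $z\in Z(x,y)$, then the wedges containing any one edge have total weight at most $\kappa$.
\end{enumerate}
\end{lemma}

Let $\ell:=\lceil C_0\log N\rceil$ for a large constant $C_0$, and put
\[
R:=2000\ell^4,\qquad r:=\max\{0,\lfloor\log_R(N/c)\rfloor\},\qquad\kappa:=R^6/\beta .
\]
Let $s$ be the integer with $R/\beta\le R^s<R^2/\beta$. Note that $r\le\ell$, $R^r\le N$ and $NR^{-r}<cR$. We define decreasing sets of pairs $P_j$, wedges $W_j$ and edges $E_j$.

\begin{mdframed}
\textbf{The cleaning process.}

For $j\le0$, let $P_j:=X\times Y$, let $W_j$ be the set of all wedges, and let $E_j$ be the set of all edges between $Z$ and $X\cup Y$. Throughout, $Z_j(x,y):=\{z\in Z:xz,zy\in E_j\}$. For $j=1,\dots,r$:
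\begin{enumerate}
\item \emph{Pair test.} Each $(x,y)\in P_{j-1}$ draws $\ell R^j$ independent uniform vertices of $Z$. It belongs to $P_j$ if and only if at most $3\ell$ of them lie in $Z_{j-3}(x,y)$.
\item Let $W_j:=\{(x,z,y):(x,y)\in P_j,\ z\in Z_{j-3}(x,y)\}$.
\item \emph{Edge test.} If $j\le s$, let $E_j:=E_{j-1}$. Otherwise, each $e\in E_{j-1}$ draws $\ell R^{j-s}$ independent uniform vertices from whichever of $X,Y$ it does not meet. It belongs to $E_j$ if and only if at most $3\ell$ of them complete $e$ to a wedge of $W_j$.
\end{enumerate}
The light pairs are those in $P_r$. The discarded edges are those in $E_0\setminus E_r$.

\medskip
\noindent$\ext(x,z)$ returns $\{y:(x,z,y)\in W_r\}$ if $xz\in E_r$, and the empty list otherwise.
\end{mdframed}

All samples are independent and are regarded as fixed in advance. The procedure never runs the whole process. It evaluates only the tests it needs, in the order given in the proof.

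\begin{proof}[Proof of Lemma~\ref{lem:extend}]
For a level-$j$ pair test, consider the number of its samples in each set $Z_h(x,y)$ with $h\le j-3$. For a level-$j$ edge test, consider the number of its samples that complete the edge to a wedge of $W_i$, for each $i\le j$. These sets are determined by earlier tests, so each count is conditionally binomial. There are at most $6N^2\ell^2$ counts in total. If $C_0$ is large, then with probability at least $1-1/(2k)$ all of them satisfy the two inequalities of Proposition~\ref{prop:chernoff}. We assume this from now on. For $1\le j\le r$, it gives
\begin{align}
(x,y)\in P_j&\ \Longrightarrow\ |Z_{j-3}(x,y)|\le7NR^{-j},\label{eq:p1}\\
(x,y)\in P_{j-1}\setminus P_j&\ \Longrightarrow\ |Z_{j-3}(x,y)|>NR^{-j},\label{eq:p2}\\
e\in E_j&\ \Longrightarrow\ e\text{ lies in at most $7NR^{s-j}$ wedges of }W_j,\label{eq:e1}\\
e\in E_{j-1}\setminus E_j&\ \Longrightarrow\ e\text{ lies in more than $NR^{s-j}$ wedges of }W_j.\label{eq:e2}
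\end{align}
Implication~\eqref{eq:e1} is trivial for $j\le s$, and so it also holds for $j\le0$.

\emph{Part (a).} By~\eqref{eq:p1}, $|W_j|\le7N^3R^{-j}$. Each wedge has two edges, so~\eqref{eq:e2} gives $|E_{j-1}\setminus E_j|\le14N^2R^{-s}$. The sum over $j$ is at most $14\ell N^2R^{-s}\le\beta N^2$.

\emph{Part (c).} For $(x,y)\in P_{j-1}\setminus P_j$, let $Z(x,y):=Z_{j-3}(x,y)$. By~\eqref{eq:p2}, its size exceeds $NR^{-j}\ge c$. The corresponding wedges have weight less than $R^j/N$. They lie in $W_{j-3}$, and both their edges are in $E_{j-3}$. By~\eqref{eq:e1}, any one edge lies in at most $7NR^{s-j+3}$ of the wedges that arise at level $j$. Summing over $j$, its total weight is at most $7\ell R^{s+3}\le\kappa$.

\emph{Part (b).} The list contains the required vertices by definition. By~\eqref{eq:e1}, its length is at most $7NR^{s-r}\le7cR^{s+1}\le\kappa c$. It remains to bound the number of queries.

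Let $p_j$ be the largest cost of a level-$j$ pair test on a pair in $P_{j-1}$. Let $g_j$ be the largest cost of a level-$j$ edge test on an edge in $E_{j-1}$, with $g_j=0$ for $j\le s$.

In a level-$j$ pair test, we query $xz$ and $zy$ for each sample $z$. Then, for $h=1,\dots,j-3$ and as long as $z\in Z_{h-1}(x,y)$, we run the level-$h$ test on both edges. The pair lies in $P_{j-1}\subseteq P_{h+2}$, so~\eqref{eq:p1} shows that $Z_{h-1}(x,y)$ has density at most $7R^{-h-2}$. Hence at most $14\ell R^{j-h-2}+\ell\le15\ell R^{j-h-2}$ samples reach level $h$, and
\begin{equation}\label{eq:costp}
p_j\le2\ell R^j+\sum_{h=1}^{j-3}30\ell R^{j-h-2}g_h .
\end{equation}

In a level-$j$ edge test on $e$, one query per sample shows whether it forms a wedge with $e$. Then, for $i=1,\dots,j$ and as long as the wedge is in $W_{i-1}$, we decide whether it is in $W_i$. This takes a level-$i$ pair test and a level-$(i-3)$ test on the other edge of the wedge. Since $e\in E_{j-1}\subseteq E_{i-1}$, implication~\eqref{eq:e1} shows that at most $14\ell R^{j-i+1}+\ell\le15\ell R^{j-i+1}$ samples reach level $i$. Thus
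\begin{equation}\label{eq:costg}
g_j\le\ell R^j+\sum_{i=1}^{j}15\ell R^{j-i+1}(p_i+g_{i-3}).
\end{equation}

We prove by induction on $j$ that
\[
p_j\le3\ell R^j\qquad\text{and}\qquad g_j\le61\ell^3R^{j+1}.
\]
As $j\le\ell$, inequality~\eqref{eq:costp} gives $p_j\le2\ell R^j+1830\ell^5R^{j-1}\le3\ell R^j$. Then $p_i+g_{i-3}\le4\ell R^i$ for all $i\le j$, and~\eqref{eq:costg} gives $g_j\le\ell R^j+60\ell^3R^{j+1}\le61\ell^3R^{j+1}$.

Finally, $\ext(x,z)$ first decides whether $xz\in E_r$, at cost at most $\sum_{j\le r}g_j\le R^2N$. If so, it treats every $y\in Y$ in the way an edge test treats a sample. By~\eqref{eq:e1}, this costs at most
\[
N+\sum_{i=1}^r7NR^{s-i+1}\cdot4\ell R^i\le N+NR^4/\beta .
\]
The total is at most $\kappa N$.
\end{proof}

\subsection{A Walk that Finds a Cycle}

\begin{mdframed}
$\walk(H,c,\beta)$.
\begin{enumerate}[itemsep=0pt]
\item For $i=2,\dots,k-1$, let $\ext_i$ be a fresh instance of Lemma~\ref{lem:extend} on the layers $V_{i-1},V_i,V_{i+1}$, with parameters $c$ and $\beta$.
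\item Choose $a_1\in V_1$ and $a_2\in V_2$ uniformly. Stop if they are not adjacent.
\item For $i=2,\dots,k-1$, choose $a_{i+1}$ uniformly from $\ext_i(a_{i-1},a_i)$. Stop if the list is empty or if the call would exceed $\kappa N$ queries.
\item If $a_ka_1$ is an edge, return the cycle $(a_1,\dots,a_k)$.
\end{enumerate}
\end{mdframed}

The next lemma says that the walk succeeds unless the graph robustly contains many more cycles.

\begin{lemma}\label{lem:dichotomy}
There is a constant $C_1\ge1$ with the following property. Let $H$ be an $(\alpha,t)$-robust layered graph of width $N\ge2$, and let $\Gamma\ge1$. Put $\lambda:=(4k\log N)/\alpha$ and $\beta:=1/(4k\lambda)$. Then at least one of the following holds:
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item $H$ is $(\lambda^{-C_1},\Gamma t)$-robust.
\item For some power of two $c\in[1,2N]$, $\walk(H,c,\beta)$ returns a cycle with probability at least $\lambda^{-C_1}\Gamma^{-k}$.
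\end{enumerate}
\end{lemma}

\begin{proof}
Cycle counts are integers, so we may assume $t\ge N^{-k}$. Then $\lambda\ge\Lambda(\alpha,t)$, and we apply Lemma~\ref{lem:structure} with $\Lambda=\lambda$. Some edge lies in a cycle of $H'$, so $T\ge N^2/\lambda$ and $D\ge1/\lambda$. Let $c\ge1$ be the power of two with
\[
16k\lambda^C\Gamma D\le c<32k\lambda^C\Gamma D .
\]
For all $c\ge N$ we have $r=0$, and the procedure is the same. We may therefore ignore the restriction $c\le2N$ in (B). Note also that $\kappa\le\lambda^{O(1)}$.

Call an outcome of the coins of $\ext_2,\dots,\ext_{k-1}$ \emph{valid} if the conclusions of Lemma~\ref{lem:extend} hold for all of them. This has probability at least $1/2$. For a valid outcome, at most $k\beta N^2$ edges are discarded by some instance, and these edges lie in at most $k\beta\lambda T=T/4$ cycles of $H'$. So at least $T/4$ typical cycles have no discarded edge. Call such a cycle \emph{traceable} if $(a_{i-1},a_{i+1})$ is light for $\ext_i$ for every $i=2,\dots,k-1$.

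\emph{Case 1: every valid outcome has at least $T/8$ traceable cycles.} By part (b) of Lemma~\ref{lem:extend}, each of them is returned with probability at least $N^{-2}(\kappa c)^{-(k-2)}$. Since $T=N^2D^{k-2}$, the walk succeeds with probability at least
\[
\frac1{16}\Big(\frac{D}{\kappa c}\Big)^{k-2}\ge\frac1{16}\big(32k\kappa\lambda^C\Gamma\big)^{-(k-2)} .
\]
This gives (B).

\emph{Case 2: some valid outcome has fewer than $T/8$ traceable cycles.} Fix such an outcome. There are an index $i$ and a family $\mathcal F$ of at least $T/(8k)$ typical cycles for which $(a_{i-1},a_{i+1})$ is not light. Let each $a\in\mathcal F$ spread one unit of weight evenly over the cycles of $H$ obtained by replacing $a_i$ with a vertex of $Z(a_{i-1},a_{i+1})$.

We first bound the weight of the cycles through one edge. For an edge that does not meet $V_i$, it is at most $\lambda T/N^2$. By typicality, any pair in $V_{i-1}\times V_{i+1}$ belongs to at most $\lambda^CD^{k-2}=\lambda^CT/N^2$ members of $\mathcal F$. So, by part (c) of Lemma~\ref{lem:extend}, the weight through an edge that meets $V_i$ is at most $\kappa\lambda^CT/N^2$.

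Next we bound the weight of one cycle. It receives weight only from members of $\mathcal F$ that agree with it outside coordinate $i$. By typicality there are at most $\lambda^CD$ of these, and each contributes at most $1/c$. Its weight is therefore at most $1/(16k\Gamma)$.

Deleting at most $N^2/(16k\kappa\lambda^C)$ edges removes weight at most $T/(16k)$. At least $T/(16k)$ weight remains, so at least $\Gamma T\ge\Gamma tN^k$ cycles remain. This gives (A).
\end{proof}

\begin{lemma}\label{lem:find}
Let $\sigma>0$ be a constant and $0<\gamma\le1/2$. Suppose a layered graph $H$ of width $N\ge2$ has at least $\gamma N^2$ edge-disjoint cycles. Then a cycle can be found with probability at least $1/2$ using $(\gamma^{-1}\log N)^{O(1)}N^{1+\sigma}$ queries.
\end{lemma}

\begin{proof}
Let $J:=\lceil k^2/\sigma\rceil$ and $\Gamma:=2N^{k/J}$, so that $\Gamma^k\le2^kN^\sigma$. Define
\[
\alpha_0:=\gamma/2,\qquad\lambda_j:=(4k\log N)/\alpha_j,\qquad\alpha_{j+1}:=\lambda_j^{-C_1},\qquad t_j:=\Gamma^jN^{-k}.
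\]
For every $0\le j<J$ and every power of two $c\in[1,2N]$, run $\walk(H,c,1/(4k\lambda_j))$ independently $\lceil\lambda_j^{C_1}\Gamma^k\rceil$ times. One run makes at most $\lambda_j^{O(1)}N$ queries. As $J$ is a constant, $\lambda_j\le(\gamma^{-1}\log N)^{O(1)}$, and the query bound follows.

The graph $H$ is $(\alpha_0,t_0)$-robust. It is not $(\alpha_J,t_J)$-robust, because $t_J>1$. So for some $j<J$ it is $(\alpha_j,t_j)$-robust but not $(\alpha_{j+1},t_{j+1})$-robust. For this $j$, alternative (B) of Lemma~\ref{lem:dichotomy} holds. Some run then succeeds with probability at least $1-1/e$.
\end{proof}

\subsection{The Testers}

\begin{theorem}\label{thm:alg}
Let $\sigma>0$ be a constant. Suppose we are given $\alpha$, $t$ and query access to an $(\alpha,t)$-robust graph $G$, and let $\Lambda:=\Lambda(\alpha,t)$. A cycle of $G$ can be found with probability at least $2/3$ using either
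\[
\Lambda^{O(1)}\,t^{-2/k}\ \text{non-adaptive queries}\qquad\text{or}\qquad\Lambda^{O(1)}\,t^{-1/(k-2)-\sigma}\ \text{adaptive queries}.
\]
The query bounds hold on every input graph.
\end{theorem}

\begin{proof}
For a coloring $\chi:V(G)\to[k]$, let $G_\chi$ be the layered graph with layers $V(G)\times\{i\}$, in which $(u,i)$ is adjacent to $(v,i+1)$ if and only if $uv\in E(G)$, $\chi(u)=i$ and $\chi(v)=i+1$. Its cycles correspond to the cycles $a$ of $G$ with $\chi(a_i)=i$ for all $i$. A query to $G_\chi$ takes at most one query to $G$.

Choose $m:=\lceil k^k\ln(20/t)\rceil$ independent uniform colorings. A given cycle of $G$ appears in none of the graphs $G_\chi$ with probability at most $t/20$. By Markov's inequality, with probability at least $9/10$ at most $tn^k/2$ cycles are missed. In that case some $G_\chi$ is $(\alpha',t')$-robust, where $\alpha':=\alpha/m$ and $t':=t/(2m)$. Otherwise, deleting the union of the $m$ witnessing edge sets from $G$ would remove at most $\alpha n^2$ edges and leave fewer than $tn^k$ cycles.

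Let $\gamma\ge\Lambda^{-O(1)}$ be given by Lemma~\ref{lem:sample} for $(\alpha',t')$. For each of the $m$ colorings, draw $\lceil6/\gamma\rceil$ independent samples $G_\chi[M]$.
\begin{itemize}[itemsep=0pt]
\item The non-adaptive algorithm takes $M:=\lceil(t')^{-1/k}\rceil$ and queries all $kM^2$ pairs between consecutive layers of each sample.
\item The adaptive algorithm takes $M:=\lceil(t')^{-1/(k-2)}\rceil$ and runs the algorithm of Lemma~\ref{lem:find} on each sample.
\end{itemize}
For a robust $G_\chi$, each sample yields a cycle with probability at least $\gamma/2$. The total failure probability is thus at most $1/10+e^{-3}<1/3$. The query bounds follow because $m$, $1/\gamma$ and $\log M$ are at most $\Lambda^{O(1)}$.
\end{proof}

Rejecting exactly when a cycle is found gives a one-sided tester.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For $0<\eta<\eps$, an $\eps$-far graph is $(\eta,\delta_k(\eps-\eta))$-robust. It remains to choose $\eta$.

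The function $\delta_k$ is nondecreasing and tends to $0$ as $\eps\to0$. So, for each integer $j\ge2$, the set $I_j:=\{\eps:\lfloor\log(1/\delta_k(\eps))\rfloor=j\}$ is either empty or an interval with positive infimum. Put $\eps\in I_j$ into $\mathcal E$ if $(1-j^{-2})\eps\le\inf I_j$. Then
\[
\int_{\mathcal E}\frac{d\eps}{\eps}\le\sum_{j\ge2}\ln\frac1{1-j^{-2}}<\infty .
\]
For $\eps\in I_j\setminus\mathcal E$, take $\eta:=\eps/j^2$. Then $\eps-\eta\in I_j$, so $\delta_k(\eps-\eta)\ge\delta/2$. Moreover, $\Lambda(\eta,\delta/2)=O(j^3/\eps)=\delta^{-o(1)}$ by Proposition~\ref{prop:behrend}. Now apply Theorem~\ref{thm:alg}, in which $\sigma>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:n}]
An $\eps$-far graph is $(\eps/2,\,\eps n^{2-k}/2)$-robust. Indeed, if fewer than $\eps n^2/2$ cycles remained after at most $\eps n^2/2$ deletions, we could destroy them all by deleting one more edge from each. Apply Theorem~\ref{thm:alg} with $\sigma/k$ in place of $\sigma$. It gives $O(\eps^{-A}n^{1+\sigma})$ adaptive queries, or $(\eps^{-1}\log n)^{O(1)}n^{2-4/k}$ non-adaptive queries.
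\end{proof}

\section{Lower Bounds}

We first prove the lower bounds of Theorem~\ref{thm:main} and then those of Theorem~\ref{thm:n}. Each proof uses a distribution on inputs, so we may fix the coins of the tester. Throughout, $Q$ denotes its number of queries.

\subsection{Lower Bounds for One-Sided Testers}

\begin{theorem}\label{thm:one}
For every $0<\eps<1/4$, with $\delta=\delta_k(\eps)$, we have $\qna(\eps)=\Omega(\delta^{-2/k})$ and $\qad(\eps)=\Omega(\delta^{-1/k})$.
\end{theorem}

\begin{proof}
A one-sided tester can reject only after discovering all the edges of a cycle. Otherwise, the discovered edges form a $C_k$-free graph that is consistent with all its answers.

Take an $\eps$-far graph on $n$ vertices with at most $2\delta n^k$ cycles, and label its vertices uniformly at random. A fixed tuple of $k$ distinct labels is a cycle with probability $O(\delta)$.

The queries of a non-adaptive tester form a graph with at most $(2Q)^{k/2}$ cycles, by Proposition~\ref{prop:count}. So it rejects with probability $O(Q^{k/2}\delta)$.

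An adaptive tester sees at most $2Q$ vertices. Listed in order of first appearance, they form an initial segment of a uniformly random ordering of the vertex set. So it rejects with probability $O(Q^k\delta)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Lower Bounds for Two-Sided Testers}

\begin{theorem}\label{thm:two}
There is a constant $B$ such that the following holds for all large $n$ and all $\eps\le2^{-B\sqrt{\log n}}$. Every non-adaptive tester for $C_k$-freeness makes $\Omega(n^{2-4/k})$ queries, and every adaptive tester makes $\Omega(n^{1-1/(k-1)}/\log^kn)$ queries.
\end{theorem}

\subsubsection*{The Distributions $\mathcal G_0$ and $\mathcal G_1$}

Call a layered graph a \emph{unique-cycle graph} if each of its edges lies in exactly one cycle. For every large $w$ there is a unique-cycle graph $U_w$ of width $w$ with at least $w^22^{-O(\sqrt{\log w})}$ cycles~\cite{Alon02}. To construct it, take layers that are copies of $[w]$, and let $m:=\lfloor w/k\rfloor$. Insert the cycle $(x,x+b,\dots,x+(k-1)b)$ for every $x\in[m]$ and every $b$ in the set of Proposition~\ref{prop:behrend}. Each edge determines $x$ and $b$, and the defining property of the set excludes all other cycles.

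Let $U$ be a possibly random unique-cycle graph of width at most $n/(2k)$, and let $b\in\{0,1\}$. The distribution $\mathcal G_b$ is generated as follows.
\begin{enumerate}[itemsep=0pt]
\item Choose a sign $s(e)\in\mathbb F_2$ for each edge of $U$, uniformly subject to the signs on every cycle summing to $b$.
\item Replace each vertex $u$ by two \emph{lifts} $(u,0)$ and $(u,1)$. Join $(u,i)$ to $(u',i')$ if $uu'\in E(U)$ and $i+i'=s(uu')$.
\item Add isolated vertices to reach $n$ vertices, and label all vertices uniformly at random.
\end{enumerate}

Since $k$ is odd, any copy of $C_k$ in the resulting graph meets each layer once. It therefore projects to a cycle of $U$ with sign sum $0$. Hence the graphs of $\mathcal G_1$ are $C_k$-free. In $\mathcal G_0$, each cycle of $U$ lifts to two cycles, and all of these are edge-disjoint. Both choices of $U$ below have at least $n^22^{-O(\sqrt{\log n})}$ cycles, so the graphs of $\mathcal G_0$ are $\eps$-far if $B$ is large enough.

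A query \emph{touches} the edge $uu'$ of $U$ if it asks about a lift of $u$ and a lift of $u'$. Let $\mathcal B$ be the event that all $k$ edges of some cycle of $U$ are touched.

\begin{lemma}\label{lem:bad}
For any algorithm, the acceptance probabilities on $\mathcal G_0$ and $\mathcal G_1$ differ by at most $\Pr_{\mathcal G_0}(\mathcal B)$.
\end{lemma}

\begin{proof}
Fix $U$ and the labeling. Under both distributions, signs on different cycles are independent, and any $k-1$ signs on one cycle are independent and uniform. We can therefore couple the two executions so that they agree until $\mathcal B$ occurs.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:two}}

\begin{proof}
By Lemma~\ref{lem:bad}, a tester must have $\Pr(\mathcal B)\ge1/3$ for some fixing of its coins.

\emph{Non-adaptive testers.} Take $U:=U_w$ with $w:=\lfloor n/(2k)\rfloor$. Fix a cycle of $U$, and for each of its edges fix one of the four pairs that touch it. These $k$ pairs form either a $k$-cycle or a vertex-disjoint union of paths.

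In the first case, Proposition~\ref{prop:count} shows that the random labeling makes all of them queries with probability $O((Q/n^2)^{k/2})$. In the second case, they include a matching of size $\lceil k/2\rceil$, so the probability is $O((Q/n^2)^{\lceil k/2\rceil})$. We may assume $Q\le n^2$, and $U$ has at most $n^2$ cycles. Hence
\[
\Pr(\mathcal B)=O\big(n^2(Q/n^2)^{k/2}\big),
\]
which gives $Q=\Omega(n^{2-4/k})$.

\emph{Adaptive testers.} Let $v:=\lfloor(n/(2k))^{1/(k-1)}\rfloor$, $M:=v^{k-2}$ and $L:=\lceil\log n\rceil$. We may assume $Q\le M$.

Replace every vertex of $U_M$ by a \emph{cell} of $v$ vertices. For each cycle $a$ of $U_M$, place a copy of $U_v$ on the $k$ cells of $a$, mapping each layer to its cell by an independent uniform bijection. Let $U$ be the union of these copies. A cycle of $U$ projects to a cycle of $U_M$, and so lies inside one copy. Thus $U$ is a unique-cycle graph of width $Mv\le n/(2k)$ with at least $n^22^{-O(\sqrt{\log n})}$ cycles.

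We generate the labeling lazily. Choose a uniformly random sequence $\xi$ of $2Q$ distinct vertices of the final $n$-vertex graph, independently of the bijections and the signs. Assign its entries to labels in the order in which the tester first uses them. A cell has $2v$ lifts, and $2Q\cdot2v/n\le1$. So the probability that $\xi$ contains at least $L$ lifts from a given cell is at most $1/L!$. With probability $1-o(1)$ this happens for no cell, and we condition on such a $\xi$.

Call a cycle $a$ of $U_M$ \emph{exposed} if its copy of $U_v$ has a cycle all of whose vertices have a lift in $\xi$. The copy has at most $v^2$ cycles, so
\[
\Pr(a\text{ is exposed})\le v^2(L/v)^k=L^k/M .
\]
Say that a query \emph{concerns} $a$ if the cells of its endpoints form an edge of $a$. Each query concerns at most one cycle of $U_M$. The answers to queries that do not concern $a$ are independent of the bijections and signs used on $a$. So when a query concerns $a$ for the first time, the conditional probability that $a$ is exposed is still at most $L^k/M$.

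The event $\mathcal B$ requires a query that concerns an exposed cycle. Therefore $\Pr(\mathcal B)\le QL^k/M+o(1)$, and
\[
Q=\Omega(M/L^k)=\Omega\big(n^{1-1/(k-1)}/\log^kn\big).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:n}.

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:chernoff}]
For every real $x$ we have $\E[e^{xY}]\le\exp((e^x-1)m)$. Markov's inequality with $x=1$ gives
\[
\Pr(Y>2m+\ell)\le e^{(e-3)m-\ell}\le e^{-\ell}.
\]
With $x=-1$ it gives
\[
\Pr\big(Y<(m-\ell)/2\big)\le e^{(1/e-1/2)m-\ell/2}\le e^{-\ell/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\nu_1,\nu_2,\dots$ be the eigenvalues of the adjacency matrix. Every cycle is a closed walk of length $k$, and the number of such walks is $\sum_i\nu_i^k\le\big(\sum_i\nu_i^2\big)^{k/2}=(2Q)^{k/2}$.
\end{proof}

\end{document}
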